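\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand\op[1]{\mathop{\rm #1}\nolimits}
\newcommand\R{{\mathbb R}}
\newcommand\D{{\mathbb D}}
\newcommand\PP{{\mathbb P}}
\newcommand\F{{\mathfrak F}}
\newcommand\g{{\mathfrak g}}
\newcommand\W{{\mathcal W}}
\newcommand\Y{{\mathcal Y}}
\newcommand\V{{\mathcal V}}
\newcommand\La{\Lambda}
\newcommand\ot{\otimes}
\newcommand\we{\wedge}
\newcommand\vol{{\rm vol}}

\begin{document}

\title[Free generators of conformal invariants]{Free Generators of Conformal Differential Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the field of rational differential invariants of order $\le k$ of conformal metric
structures in dimension $n\ge3$ is purely transcendental, except possibly when $k=2$ and $n\ge6$ is even.
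A single system of free generators serves all orders if and only if $n$ is odd or $n=4$.
In every dimension the generators of high order can be taken to be invariant derivatives,
and we describe a finite complete system of differential syzygies.
\end{abstract}

\maketitle

\section*{Introduction}

Scalar differential invariants serve as coordinates on the moduli space of a geometric structure.
One would like them to be single-valued, independent and complete, but the usual constructions
do not give all three properties. For a Riemannian metric, the contractions of the curvature tensor and
of its covariant derivatives are single-valued, but obey many relations. The components of these
tensors in a Ricci eigenframe can be reduced to an independent set, but are multi-valued.

For conformal structures in dimension $n\ge3$, let $\F_k$ be the field of rational differential
invariants of order $\le k$, and let $\F=\cup_k\F_k$. Kruglikov \cite{K1} proved that $\F$ is generated
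by finitely many invariants and invariant derivations, and he computed the Hilbert function
$H_n(k)=\op{trdeg}\F_k-\op{trdeg}\F_{k-1}$, see also \cite{K2}.
So there are $H_n(k)$ independent invariants of each order $k$, of which all other invariants are
\emph{algebraic} functions. Generating sets, on the other hand, come with syzygies,
whose description was left open in \cite{K1}.

In this paper we determine when $H_n(k)$ counts actual generators, so that every invariant of order
$\le k$ is a unique \emph{rational} function of the chosen invariants of order $\le k$.
Theorem \ref{main} shows that such a choice, valid for all $k$, exists exactly when $n$ is odd or $n=4$.
For even $n\ge6$ there is an obstruction between the orders $2$ and $3$, and it disappears once these
two orders are merged. The numbers of free generators begin as follows:
\medskip
\begin{center}
\begin{tabular}{c||c|c|c|c}
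$n\ \backslash\ k$ & 2 & 3 & 4 & $k>4$\\
\hline\hline
3 & 0 & 1 & 9 & $H_3(k)$\\ \hline
4 & 3 & 36 & 91 & $H_4(k)$\\ \hline
5 & 24 & 135 & 350 & $H_5(k)$\\ \hline
6 & \multicolumn{2}{c|}{426} & 1008 & $H_6(k)$\\ \hline
7 & 146 & 791 & 2436 & $H_7(k)$
\end{tabular}
\end{center}
\medskip

In particular, the moduli variety of $k$-jets is rational for all $n\ge3$ and $k\ge3$.
Theorem \ref{syz} puts the generators in Lie--Tresse form and describes their syzygies.
The main work is in order two, where we use Pontryagin forms to show that the moduli variety of Weyl
tensors is rational for every odd $n\ge5$. Whether it is rational for even $n\ge6$ is not decided here.
That question contains a known open problem, see the Conclusion.

\section{Fields of invariants and their generators}\label{S1}

We follow the notation of \cite{K1}. Let $T=\R^n$, let $J^k$ be the variety of $k$-jets at $0$ of
conformal structures on $T$, and let $\D_k$ be the group of $k$-jets of diffeomorphisms fixing $0$.
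Then $\F_k=\R(J^k)^{\D_{k+1}}$. The different signatures give open sets of real points of the same
irreducible variety, so $\F_k$ does not depend on the signature. Orbits and stabilizers are taken over an
algebraically closed field, and ``generic'' refers to the Zariski topology.

Put $l=4$ for $n=3$ and $l=3$ for $n\ge4$. Then $\F_k=\R$ for $k<l-1$.
The algebra $\mathfrak A_l$ consists of the invariants that are rational in the jets of order $\le l$ and
polynomial in the higher jets.

A field extension is \emph{rational} if it is purely transcendental. A \emph{filtered basis} of $\F$ is an
algebraically independent set $\mathcal B\subset\F$ such that $\mathcal B\cap\F_k$ generates $\F_k$ for all $k$.
It exists if and only if all the extensions $\F_k/\F_{k-1}$ are rational, and then it has $H_n(k)$
elements of order $k$.

The global Lie--Tresse theorem \cite{KL} gives finite generation for general algebraic pseudogroups,
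with invariants affine in the top jets beyond some order. It does not decide rationality, which is a
question about the low orders. Moving frames give independent invariants, but in general only in an
algebraic extension of $\F$, see \cite{K3}. Rational invariants of the orthogonal group on forms of even
degree are studied in \cite{GHP,Br} by diagonalizing the quadratic component of the form.
Weyl tensors have no such component. We use instead the method of covariants, in the spirit of
Shepherd-Barron \cite{SB}: one looks for an equivariant map whose fibers are given by equations
that are linear in some of the variables.

We need four standard facts. In the first three, $G$ is a linear algebraic group acting on an irreducible
variety $B$ over a field $\Bbbk$ of characteristic zero, see \cite{PV,CS}.

\smallskip
(A) \emph{Rosenlicht's theorem.} Rational invariants separate generic orbits, and any set of invariants
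that does so generates $\Bbbk(B)^G$. The generic fiber of the rational quotient is a homogeneous space of
$G$ over $\Bbbk(B)^G$. It is a torsor if the action is generically free.

(B) \emph{The no-name lemma.} Let the action be generically free. Then every equivariant vector bundle
on $B$ has a frame of invariant rational sections, and every equivariant affine bundle $E$ has an
invariant rational section. Hence $\Bbbk(E)^G=\Bbbk(B)^G(t_1,\dots,t_r)$, where the $t_i$ are affine
coordinates on the fibers.

(C) \emph{The slice method.} Let $X$ be the fiber over the base point of an equivariant rational map
$B\dashrightarrow G/N$. Then $N$ permutes the components of $X$ transitively, and $\Bbbk(B)^G=\Bbbk(X)^N$.

(D) \emph{Going down} \cite[Proposition A.2]{RY}. Let $X\dashrightarrow X'$ be a rational map of complex
varieties, equivariant for a finite abelian group, with $X'$ projective. If the group fixes a smooth point
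of $X$, then it fixes a point of $X'$.
\smallskip

The following lemma is of a known type; better bounds over $\mathbb C$ are in \cite{BBB}.

\begin{lem}\label{level}
If $O(d)$ acts linearly and generically freely on a real vector space $E$, then
$\R(E)^{O(d)}(t_1,\dots,t_r)$ is rational over $\R$ for $r\ge\binom d2$.
\end{lem}

\begin{proof}
Let $Fl$ be the variety of complete flags in $\R^d$. By (B), applied to $E\times\R^d\to E$, the field
$\R(E\times Fl)^{O(d)}$ is rational of degree $\binom d2$ over $\R(E)^{O(d)}$.
By (C) it equals $\R(E)^N$, where $N$ is the group of diagonal sign matrices.
The action of $N$ is diagonalizable over $\R$, so $\R(E)^N$ is freely generated by a basis of the lattice
of invariant Laurent monomials.
\end{proof}

\section{Stabilizers of generic jets}\label{S2}

Fix a Euclidean metric $g$ with orthonormal basis $e_1,\dots,e_n$. Let $\W$ be the space of algebraic
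Weyl tensors, and let $\tau_j(W)$ be the trace of $W^j$ on $\La^2T$. For $n\ge4$ both $\tau_2$ and $\tau_3$
are nonzero polynomials. Let $\Y$ be the space of tensors $Y=\sum e^a\ot Y_a$ on $\R^d$, where the $Y_a$
are 2-forms with $\sum e^a\we Y_a=0$ and $\sum i_aY_a=0$. Here $i_a$ is contraction with $e_a$.

\begin{lem}\label{free}
The following actions are generically free: $O(d)$ on $\Y$ for $d\ge4$; $O(7)$ on $\La^3\R^7$;
and $O(n)/\{\pm1\}$ on $\W$ and on $\PP\W$ for $n\ge5$.
\end{lem}

\begin{proof}
For a tensor $x$ consider the symmetric matrix $Q_{ab}=\langle i_ax,i_bx\rangle$, where the first index is
contracted. We claim that $Q$ has simple spectrum for generic $x$.

In the first two cases take a generic sum of tensors with three distinct indices, these indices running
over a family of triples that pairwise share at most one element. Then $Q$ is diagonal.
Its entries are distinct if we use the triples $\{1,2,3\},\{3,4,5\},\dots$ for $\Y$, and the lines of the
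Fano plane for $\La^3\R^7$. For $\W$ take the tensors invariant under all sign changes. Again $Q$ is
diagonal, and $Q_{aa}\ne Q_{bb}$ if such a tensor is nonzero and supported on four indices that include
$a$ but not $b$. This proves the claim.

Thus a generic stabilizer consists of involutions. Suppose that a generic point is fixed by an involution
with $(-1)$-eigenspace of dimension $j$. Then the fixed subspace of this involution has codimension at most
the dimension of its conjugacy class. The latter is $j(d-j)$, $j(7-j)$, $j(n-j)$ in the three cases.

For $\Y$ the codimension is $j(d-2)+2j\binom{d-j}2+2\binom j3$. For $\La^3\R^7$ and $j=1,\dots,7$ it is
$15,20,19,16,15,20,35$. For $\W$ it is at least $j(n-j)(n-3)$, by the components $W_{acbc}$.
These numbers are too large unless the involution is $1$, or $\pm1$ in the last case.
Finally, if $hW=cW$ for generic $W$, then $\tau_2$ and $\tau_3$ give $c=1$.
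\end{proof}

Let us recall the structure of jets from \cite[Section 3]{K1}. The bundle $J^k\to J^{k-1}$ is affine,
modeled on $\g_k=S^kT^*\ot\op{End}_0^{\rm sym}(T)$. The kernel $\Delta_{k+1}=S^{k+1}T^*\ot T$ of
$\D_{k+1}\to\D_k$ acts on its fibers by translations, through the symbol
$\zeta_k:\Delta_{k+1}\to\g_k$ of the conformal Killing operator. This map is injective for $k\ge2$,
and $\op{Ker}\zeta_1\simeq T^*$. It is surjective for $1\le k<l-1$. The cokernel of $\zeta_{l-1}$ is the
space of Weyl tensors if $n\ge4$, and of Cotton tensors if $n=3$.

Choose an invariant complement to $\op{Im}\zeta_{l-1}$, and let $Z\subset J^{l-1}$ consist of the constant
structures perturbed by a term from this complement. Thus $Z$ is the rational $GL(T)$-variety of pairs
$([g],C)$, where $C$ is a Weyl tensor of type $(3,1)$, or a Cotton tensor of type $(3,0)$ if $n=3$.
Every orbit of the group $\mathbb U=\op{Ker}(\D_l\to GL(T))$ meets $Z$ exactly once. Hence
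$$
\F_{l-1}=\R(Z)^{GL(T)},\qquad\text{and}\qquad \F_2=\R(\PP\W)^{O(n)}\ \text{ for }n\ge4.
$$
The stabilizer $N_z\subset\mathbb U$ of $z\in Z$ embeds in $\op{Ker}\zeta_1$ by passing to 2-jets.
By counting dimensions, $N_z\simeq T^*$.

The stabilizer $\Gamma\subset GL(T)$ of a generic $z\in Z$ is finite. For $n\ge5$ we have
$\Gamma=\{\pm1\}$ by Lemma \ref{free}. For $n=4$ write $W=W^++W^-$. Then $\Gamma\subset SO(4)$ is the
preimage of the group $\mathbb Z_2^2\times\mathbb Z_2^2\subset SO(3)\times SO(3)$ that preserves the
eigenlines of $W^\pm$. It is extraspecial of order $32$. For $n=3$ write $C(u,v,w)=\vol(Su,v,w)$ with $S$
symmetric and trace-free. An element $h\in GL(T)$ acts by $S\mapsto(\det h)^{-1}hSh^{-1}$, and so
$\Gamma=\mu_3\times\mathbb Z_2^2$.

\begin{lem}\label{red}
Over a dense open subset of $Z$ there is a $GL(T)$-equivariant affine bundle $\V$ with $\F_l=\R(\V)^{GL(T)}$.
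For generic $z$, the $\Gamma$-module $V$ of translations of $\V_z$ has dimension $H_n(l)$ and contains $T^*$.
The group $\D_{l+1}$ acts generically freely on $J^l$.
\end{lem}

\begin{proof}
Let $E_z$ be the fiber of $J^l$ over $z$, modulo $\Delta_{l+1}$. The group $N_z$ acts on $E_z$ by
translations, since its elements have identity linear part.

This action is free when $\|C\|^2\ne0$. Indeed, an $l$-jet determines the 1-jet of the representative
$g_0$ with $\|C\|^2_{g_0}=1$, up to a root of unity. A diffeomorphism with identity linear part that fixes
the $l$-jet must fix the 1-jet of $g_0$. Therefore its 2-jet is trivial.

Put $\V_z=E_z/N_z$. The bundle $\V$ is the quotient of a dense open subset of $J^l$ by the kernel of
$\D_{l+1}\to GL(T)$, and this kernel acts freely there. This gives the formula for $\F_l$, and
$$
[V]=[\g_l]-[\Delta_{l+1}]-[T^*]
$$
as virtual $\Gamma$-modules. As $\Gamma$ is finite, $\dim V=H_n(l)$.

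For $n\ge4$ the element $-1$ acts on $V$ as $-1$. If $n\ge5$, it follows that $V\supset T^*$, because
$\dim V=\frac n{24}(n^4+2n^3-5n^2-14n-32)\ge n^2$. If $n=4$, then $T^*$ is the only irreducible
$\Gamma$-module on which $-1$ acts as $-1$, so again $V\supset T^*$.

For $n=3$ the group $\mu_3$ acts on $V$ and on $T^*$ by the same character. Each involution of $\Gamma$
has trace $3-3+1=1$ on the 9-dimensional space $V$. So each nontrivial character of $\mathbb Z_2^2$ occurs
twice, and $V\supset T^*$.

In all cases $\Gamma$ acts faithfully on $\V_z$, which proves the last assertion.
\end{proof}

\section{Pontryagin forms and invariants of order two}\label{S3}

We view an algebraic curvature tensor as a skew matrix $\Omega$ of 2-forms with
$\sum_ie^i\we\Omega_{ij}=0$. The space $\W$ is the quotient of the space of such matrices by those of the
form $e^i\we\rho_j-e^j\we\rho_i$, with $\rho$ symmetric. The Pontryagin forms
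$$
p=\sum_{i<j}\Omega_{ij}\we\Omega_{ij}=-\tfrac12\op{Tr}\Omega^2,\qquad q=\op{Tr}\Omega^4
$$
depend only on the class in $\W$, as observed by Avez \cite{A}. Indeed, their derivatives in the
direction of $\rho$ vanish by the Bianchi identity.

Put $d=n-1$ and $T'=\langle e_1,\dots,e_d\rangle$. For $a,b\le d$ write
$$
\Omega_{ab}\equiv A_{ab}\pmod{e^n},\qquad \Omega_{an}=Y_a+\kappa_a\we e^n .
$$
The data $(A,Y,\kappa)$ are linear coordinates on curvature tensors. Here $A$ is a curvature tensor on $T'$,
the $Y_a$ are 2-forms on $T'$ with $\sum e^a\we Y_a=0$, and $\kappa_a=\sum\kappa_{ab}e^b$ with $\kappa$ symmetric.

The key observation is that $\kappa$ is always accompanied by $e^n$. So every polynomial in the entries of
$\Omega$ is affine in $\kappa$, and its restriction to $T'$ does not involve $\kappa$.
The part of $p$ linear in $\kappa$ is $2\theta(\kappa)\we e^n$. That of $q$ is $-8\psi(\kappa)\we e^n$ plus
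terms cubic in $Y$. Here
$$
\theta(\kappa)=\sum_a\kappa_a\we Y_a,\qquad \psi(\kappa)=\sum_{a,b}\kappa_a\we(A^2)_{ab}\we Y_b .
$$
We write $\xi\odot\xi'=\xi\ot\xi'+\xi'\ot\xi$.

\begin{lem}\label{theta}
For $3\le d\le6$ and generic $Y$ the map $\theta:S^2T'^*\to\La^3T'^*$ is onto.
\end{lem}

\begin{proof}
One example suffices. Take $Y_a=e^a\we e^{a+1}$, with indices modulo $d$. Then $\theta$ kills the diagonal
matrices, and
$$
\theta(e^a\odot e^b)=e^a\we e^b\we(e^{b+1}-e^{a+1}).
$$
The values $b=a+1,\,a+2$ give the monomials with index sets $\{a,a+1,a+2\}$ and $\{a,a+2,a+3\}$.
For $d\le5$ the monomials obtained in this way span $\La^3T'^*$.

Let $d=6$. The value $b=a+3$ relates the monomials $\{a,a+1,a+3\}$ and $\{a+3,a+4,a\}$. So the cokernel is
spanned by the $e^I$ with $I=124,\,235,\,346,\,135,\,246$. In these triples choose the pairs
$(a,b)=(1,2),(2,3),(3,4),(3,5),(4,6)$ respectively. For each $I$ add $\epsilon\,i_ae^I$ to $Y_a$ and
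subtract $\epsilon\,i_be^I$ from $Y_b$. This preserves the Bianchi identity.
A diagonal $\kappa$ now goes to $\epsilon\sum_I(\kappa_{aa}-\kappa_{bb})e^I$. The five pairs form a tree,
so these images span the five missing monomials. Hence $\theta$ is onto for small $\epsilon\ne0$.
\end{proof}

\begin{lem}\label{onto}
Let $4\le n\le7$, and let $L_*\subset\W$ be the image of the space of curvature tensors with
$\Omega_{aj}=\kappa^{(j)}_a\we e^j$ for $a<j$, where $\kappa^{(j)}$ is a symmetric form on
$T_{j-1}=\langle e_1,\dots,e_{j-1}\rangle$. Then $p$ is affine on the cosets of $L_*$, and it maps a generic
coset onto $\La^4T^*$.
\end{lem}

\begin{proof}
Along a coset, $p$ changes by $2\sum_{a<j}\Omega_{aj}\we\kappa_a^{(j)}\we e^j$. The contribution of
$\kappa^{(j)}$ vanishes on $T_{j-1}$. For $j\ge4$ its restriction to $T_j$ is an arbitrary element of
$\La^3T_{j-1}^*\we e^j$, by Lemma \ref{theta}. The linear map is thus block triangular with surjective
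diagonal blocks.
\end{proof}

By a \emph{standard block} we mean a self-dual Weyl tensor $A$ on an oriented 4-space, scaled so that
$p(A)=\vol$. It has the form $\sum\lambda_\alpha\omega_\alpha J_\alpha$ for a quaternionic triple $J_\alpha$
with K\"ahler forms $\omega_\alpha$. Hence $(A^2)_{ab}=-\frac12\delta_{ab}\vol$.

\begin{lem}\label{cov}
Let $n\ge5$ be odd, $n\ne7$. There is an $O(n)$-equivariant rational map $\phi:\PP\W\dashrightarrow\PP T$
with the following properties. Its fiber $X$ over $[e_n]$ is open in the zero set of $d$ homogeneous
equations that are affine in $\kappa$. At some point of $X$ the linear parts of these equations in $\kappa$
are independent.
\end{lem}

\begin{proof}
\emph{The case $n=4m+1$.} Let $\phi$ be the kernel of the $(n-1)$-form $p^m$. Write $p=P+f\we e^n$ with
$P,f$ forms on $T'$. Then $X$ is given by $P^{m-1}\we f=0$, $P^m\ne0$.

Split $T'$ into $m$ coordinate 4-spaces, and let $A$ be a sum of standard blocks. Let $Y$ be $\epsilon$
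times a sum of tensors from Lemma \ref{theta}, one on each 4-space. Then $P=\sum\vol_s+O(\epsilon^2)$.
For small $\epsilon\ne0$ we have $P^m\ne0$, and the map $\kappa\mapsto P^{m-1}\we\theta(\kappa)$ is onto
$\La^{d-1}T'^*$, already on block diagonal $\kappa$. Solving for $\kappa$ gives the required point.

\smallskip
\emph{The case $n=4m+3$, $m\ge2$.} Define $v\in T^*\ot\La^nT^*$ by
$$
v(u)=i_u(p^{m-1})\we q,
$$
and put $\phi=[v]\in\PP T^*=\PP T$. Write $p^{m-1}=P_1+f_1\we e^n$ and $q=P_2+f_2\we e^n$. For $u\in T'$,
$$
v(u)=(i_uP_1\we f_2+i_uf_1\we P_2)\we e^n,\qquad v(e_n)=-f_1\we f_2\we e^n .
$$
The fiber $X$ is given by $v|_{T'}=0$, $v(e_n)\ne0$. The equations are affine in $\kappa$, while $v(e_n)$
is quadratic.

Split $T'=U\oplus B_1\oplus\dots\oplus B_{m-1}$ into coordinate subspaces, with
$U=\langle e_1,\dots,e_6\rangle$, $B_1=\langle e_7,\dots,e_{10}\rangle$ and $\dim B_s=4$.
Let $A$ be the sum of a curvature tensor $A_U$ on $U$ and of standard blocks on the $B_s$. Then
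$$
P:=p(A)=p(A_U)+\textstyle\sum_s\vol_s,\qquad q(A)=0 .
$$
Replace $Y$ by $\epsilon Y$, so that $P_1=P^{m-1}+O(\epsilon^2)$ and $P_2=O(\epsilon^2)$.
To leading order in $\epsilon$, and up to nonzero constants, the linear part of $v|_{T'}$ and the quadratic
part of $v(e_n)$ are
$$
D(\kappa)(u)=i_u(P^{m-1})\we\psi(\kappa),\qquad N(\kappa)=P^{m-2}\we\theta(\kappa)\we\psi(\kappa).
$$
It suffices to find $A_U,Y$ such that $D$ is onto $T'^*$ and $N\not\equiv0$ on $\op{Ker}D$. Indeed, both
properties then hold for the exact linear and quadratic parts when $\epsilon\neq0$ is small. So $v(e_n)$ is not
identically zero on the affine space of solutions $\kappa$ of $v|_{T'}=0$.

Take 2-forms $\eta_7,\dots,\eta_{10}$ on $U$ and put
\begin{gather*}
Y_7=\eta_7,\quad Y_8=\eta_8+e^9\we e^{10},\quad Y_9=\eta_9+e^8\we e^{10},\quad Y_{10}=\eta_{10},\\
Y_a=\tfrac12\textstyle\sum_{y=7}^{10}e^y\we i_a\eta_y\quad(a\le6),\qquad Y_a=0\quad(a>10).
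\end{gather*}
Then $\sum e^a\we Y_a=0$. The involution equal to $-1$ on $U$ and to $1$ on $B=\oplus B_s$ preserves $A$,
$Y$ and the orientation. Hence $D$ sends even $\kappa$ to $B^*$ and odd $\kappa$ to $U^*$.
We need two conditions:
\begin{itemize}
\item[(i)] $D$ maps the even $\kappa$ onto $B^*$;
\item[(ii)] $D$ maps the odd $\kappa$ onto $U^*$, and $N\not\equiv0$ on the odd part of $\op{Ker}D$.
\end{itemize}
Both are Zariski open in the parameters $(A_U,\eta_y)$, so they can be checked at different values.
Below $\doteq$ means equality up to a nonzero constant, and $A_0$ is a standard block on
$\langle e_1,\dots,e_4\rangle$ with volume form $\vol_0$.

For (i) take $A_U=A_0$, $\eta_7=(e^1+e^5)\we e^6$ and $\eta_{6+a}=e^a\we e^6$ for $a=2,3,4$.
For $a\le4$ and $y>10$ we find
$$
\psi(e^a\odot e^5)\doteq\vol_U\we e^{6+a},\qquad \psi(e^7\odot e^y)\doteq e^y\we\vol_1\we\eta_7 .
$$
Since $\vol_0\we\eta_7\ne0$, this gives $D(e^a\odot e^5)\doteq e^{6+a}$ and $D(e^7\odot e^y)\doteq e^y$.

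For (ii) take $\eta_7=\eta$ and $\eta_8=\eta_9=\eta_{10}=0$. For $\xi\in U^*$ and $u\in U$,
$$
\psi(\xi\odot e^7)\doteq\xi\we\vol_1\we\eta,\qquad
D(\xi\odot e^7)(u)\doteq\frac{i_up(A_U)\we\xi\we\eta}{\vol_U}.
$$
This pairing of $u$ and $\xi$ is nondegenerate if $\eta$ is symplectic and $p(A_U)=\eta^2$. Such an $A_U$
exists by Lemma \ref{onto}. So the pairing is nondegenerate for generic $(A_U,\eta)$.

Next let $\kappa=\xi\odot e^8$, and put $\beta=\sum_{a,b\le6}\xi_a(A_U^2)_{ab}\we i_b\eta$. Then
$$
\psi(\kappa)=\tfrac12e^8\we e^7\we\beta,\qquad
\theta(\kappa)=\xi\we e^9\we e^{10}+\tfrac12e^8\we e^7\we i_\xi\eta .
$$
The form $\psi(\kappa)$ has degree $2$ along $B_1$, while the terms of $i_u(P^{m-1})$ have degree $0$, $3$
or $4$ along $B_1$. Hence $D(\kappa)=0$. Also $N(\kappa)\doteq\xi\we\beta\we\vol_B$. This is nonzero for
$A_U=A_0$, $\xi=e^1+e^5$, $\eta=e^1\we e^6$, and so for generic $(A_U,\eta)$. Thus (ii) holds for some
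parameters.
\end{proof}

\begin{prop}\label{two}
The field $\F_2$ is rational over $\R$ for every odd $n\ge5$.
\end{prop}

\begin{proof}
Let $n\ne7$. Since $-1$ acts trivially on $\W$, Lemma \ref{cov} and (C) give $\F_2=\R(X)^{O(d)}$.
Let $L\subset\W$ be the image of the tensors $(0,0,\kappa)$. Then $\W/L=\W'\oplus\Y$, where $\W'$ is the
space of Weyl tensors on $T'$.

The points of $X$ where the linear parts are independent form a nonempty invariant open set, which is
dense by (C). This set is open in an equivariant affine bundle over an open subset of $\PP(\W'\oplus\Y)$.
The map
$$
[A:Y]\mapsto\bigl([A],\,Y\tau_2(A)/\tau_3(A)\bigr)
$$
is an equivariant birational map from $\PP(\W'\oplus\Y)$ to $\PP\W'\times\Y$.
By Lemma \ref{free} and (B), $\F_2$ is rational over $\R(\Y)^{O(d)}$, of degree at least
$\dim\W'-1\ge\binom d2$. Now apply Lemma \ref{level}.

Let $n=7$, so that $\F_2=\R(\PP\W)^{SO(7)}$. By Lemma \ref{onto} the map
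$[p]:\PP\W\dashrightarrow\PP\La^4T^*\simeq\PP\La^3T$ is dominant. By Lemma \ref{free} the group $SO(7)$ acts
generically freely on the target. Let $K$ be the field of invariants of the target.

By (B) there is an invariant rational frame of $T$ over the target, and we orthogonalize it over $K$.
In this frame $\F_2$ is the function field of the $K$-variety $\{[W]:[p(W)]=[\omega]\}$, where the metric is
diagonal and $\omega$ is a 4-form over $K$. The subspace $L_*$ is defined over $K$. By Lemma \ref{onto} a
nonempty open subset of this variety is open in an affine bundle over an open subset of $\PP(\W/L_*)$.
So $\F_2$ is rational over $K$, of degree $167-34=133$.
Since $\R(\La^3T)^{O(7)}=K(t)$, with $t$ the squared norm, Lemma \ref{level} applies again.
\end{proof}

\section{The first prolongation}\label{S4}

In this section $K=\F_{l-1}$, and $Z_K$ is the generic fiber of the rational quotient of $Z$.
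It is a homogeneous space of $GL(T)$ over $K$.

\begin{lem}\label{point}
Suppose that $Z_K$ has a $K$-point $z$, with stabilizer $\Gamma$. If $K(\PP T)^\Gamma$ is rational over $K$,
then so is $\F_l$.
\end{lem}

\begin{proof}
By (C), $\F_l=K(\V_z)^\Gamma$. The finite $K$-group $\Gamma$ fixes the barycenter of the orbit of a
$K$-point of $\V_z$, so we may identify $\V_z$ with $V$. By Lemma \ref{red}, $V$ contains $T^*$ over $\bar K$.
It then does so over $K$, because $K$ is infinite. By (B), $K(V)^\Gamma$ is rational over $K(T^*)^\Gamma$.
The latter field is generated over $K(\PP T^*)^\Gamma=K(\PP T)^\Gamma$ by a homogeneous rational invariant
of least positive degree.
\end{proof}

\begin{prop}\label{good}
If $n$ is odd or $n=4$, then $\F_{l-1}/\R$ and $\F_l/\F_{l-1}$ are rational.
\end{prop}

\begin{proof}
\emph{Odd $n\ge5$.} The first claim is Proposition \ref{two}. The variety $Z_K$ is a torsor under
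$GL(T)/\{\pm1\}$. For odd $n$ this group is an extension of $\mathbb G_m$ by $SL(T)$, by means of $\det^2$.
So the torsor is trivial by Hilbert's Theorem 90. As $\Gamma=\{\pm1\}$ acts trivially on $\PP T$,
Lemma \ref{point} applies.

\smallskip
\emph{The case $n=3$.} Here $K=\R(c)$ with $c=-\frac98(\op{Tr}S^2)^3/(\op{Tr}S^3)^2$. A $K$-point of $Z_K$
is given by the algebra $K[t]/(t^3+ct+c)$, with $g$ its trace form and $S$ multiplication by $t$.
In an orthonormal eigenbasis of $S$, the quadrics $g(S^ix,x)$, $i=0,1,2$, span the same space as
$x_1^2,x_2^2,x_3^2$. So their two ratios generate $K(\PP T)^\Gamma$.

\smallskip
\emph{The case $n=4$.} Put
$$
j_\pm=\frac{\tau_2(W^\pm)^3}{\tau_3(W^\pm)^2},\qquad \lambda_\pm=\frac{\tau_3(W^\pm)}{\tau_2(W^\pm)},\qquad
w=\frac{\lambda_+-\lambda_-}{\lambda_++\lambda_-}.
$$
The functions $j_+,j_-,w$ determine the spectra of $W^\pm$ up to a common factor. A reflection swaps
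$j_\pm$ and changes the sign of $w$. Hence
$$
K=\R\bigl(j_++j_-,\ w(j_+-j_-),\ w^2\bigr).
$$

Take the space of $2\times2$ Hermitian matrices for the quadratic extension $K(w)/K$, with $g=\det$.
As in the Lorentzian spinor calculus, its Weyl tensors correspond to binary quartics over $K(w)$, with
$W^-$ conjugate to $W^+$. The two invariants of $x^3y+axy^3+by^4$ are nonzero multiples of $a$ and $b$.
So we can arrange $\tau_2(W^+)=j_+(1+w)^2$ and $\tau_3(W^+)=j_+(1+w)^3$. This is a $K$-point of $Z_K$.

It remains to study $\PP T/\Gamma$. Over $\bar K$ this is the Igusa quartic, and the next computation is a
form of its classical duality with the Segre cubic \cite{D}.

The reflection in a non-null vector $x$ maps $\La^2_-$ isometrically to $\La^2_+$. Let $r(x)$ be its matrix
in suitably oriented orthonormal eigenbases of $W^\mp$ over $\bar K$. Then $[x]\mapsto r(x)$ is the
quaternionic birational map $\PP T\dashrightarrow SO(3)$. The group $\Gamma$ acts by changing the signs of
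an even number of rows and an even number of columns.

The functions $r_{ij}^2$ separate generic orbits. Indeed, if both $(r_{ij})$ and $(s_{ij}r_{ij})$ are
orthogonal, with $s_{ij}=\pm1$ and $r$ generic, then orthogonality of the rows forces
$s_{ij}=\epsilon_i\delta_j$. If the determinants agree, we may take $\prod\epsilon_i=\prod\delta_j=1$.

Consider the six invariants $m_\sigma=\prod_ir_{i\sigma(i)}$, $\sigma\in S_3$. Call them $y_1,y_2,y_3$ for
even $\sigma$ and $z_1,z_2,z_3$ for odd $\sigma$. Since $r_{ij}$ equals its cofactor, each $r_{ij}^2$ is a
difference $y_\alpha-z_\beta$. So the $m_\sigma$ generate $\bar K(\PP T)^\Gamma$, and
$y_\alpha^2=\prod_\beta(y_\alpha-z_\beta)$. As the $y_\alpha$ are distinct,
$\prod(t-z_\beta)-t^2=\prod(t-y_\alpha)$. For $a_\alpha=1/y_\alpha$, $b_\beta=1/z_\beta$ and the elementary
symmetric functions $s_i$, this says
$$
s_1(a)=s_1(b),\qquad s_3(a)=s_3(b),\qquad s_2(a)-s_2(b)=s_3(a)\ne0 .
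$$

Let $\mathcal D$ be the $\bar K$-span of the differences of the six functions $1/m_\sigma$.
The first equation gives $\dim\mathcal D\le4$. The ratios of elements of $\mathcal D$ determine $(a,b)$ up to
a common shift and a common factor. The second equation is linear in the shift, with a nonzero coefficient
by the third, so it determines the shift. The third equation then determines the factor.
Thus these ratios generate $\bar K(\PP T)^\Gamma$, and $\dim\mathcal D=4$.

The Galois group of $\bar K/K$ permutes the six eigenvectors up to sign, and it preserves or swaps
$\La^2_\pm$. So it acts on $r$ by signed permutations of rows and columns, possibly with transposition.
It therefore permutes the $m_\sigma$ up to a common sign, and it preserves $\mathcal D$.
By Galois descent $\mathcal D$ has a basis defined over $K$. Three ratios of this basis freely generate
$K(\PP T)^\Gamma$, and Lemma \ref{point} applies.
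\end{proof}

\begin{prop}\label{even}
Let $n\ge6$ be even. Then $\F_3$ is rational over $\R$, but it does not embed over $\F_2$ in a rational
extension of $\F_2$.
\end{prop}

\begin{proof}
The group $\bar G=GL(T)/\{\pm1\}$ acts generically freely on $Z$. The element $-1$ has a unique fixed point
in each fiber of $\V$, so $\V$ is a vector bundle on which $-1$ acts as $-1$. Hence
$\op{Hom}(\V,T^{\oplus n})$ is a $\bar G$-equivariant bundle, and by (B) it has an invariant rational frame.

The rank of $\V$ is at least $n^2$. So a general $K$-linear combination of this frame gives, over a dense
open subset of $Z$, an equivariant surjection $\V\to Z\times T^{\oplus n}$. The group $GL(T)$ acts simply
transitively on the frames $h\in T^{\oplus n}$. By (B), $\F_3$ is rational over
$\R(Z\times T^{\oplus n})^{GL(T)}\simeq\R(Z)$, and hence over $\R$.

The invariant map $(z,h)\mapsto h^{-1}z$ defines an $\F_3$-point of $Z_K$. If $\F_3$ embedded over $K$ in
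$K(t_1,\dots,t_r)$, then specializing the $t_i$ would give a $K$-point. The torsor $Z_K$ would be trivial,
and we would get equivariant maps $Z\dashrightarrow\bar G\to\PP T$. Fixing $[g]$, we would obtain an
$O(n)$-equivariant rational map $\W\dashrightarrow\PP T$.

Since $n$ is even, $O(n)$ contains two anticommuting involutions. They generate a subgroup $\mathbb Z_2^2$
of $O(n)/\{\pm1\}$. This subgroup fixes $0\in\W$, but it has no fixed complex point in $\PP T$.
This contradicts (D).
\end{proof}

\section{Free generators and differential syzygies}\label{S5}

Put $\mathbb K=\R(J^l)$. By Lemma \ref{red} we can apply (B) to the action of $\D_{l+1}$ on $J^l$.
The bundle $J^l\times T$ gives an invariant frame $v_1,\dots,v_n$ with coefficients in $\mathbb K$.
Total derivatives along this frame are invariant derivations $\nabla_1,\dots,\nabla_n$.

The affine bundle $J^{l+1}/\Delta_{l+2}\to J^l$ gives $H_n(l+1)$ invariants $I_j$. They are affine in the
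jets of order $l+1$, and they freely generate $\F_{l+1}$ over $\F_l$. We have
\begin{equation}\label{comm}
[\nabla_i,\nabla_j]=\textstyle\sum_sc_{ij}^s\nabla_s,
\end{equation}
where the $c_{ij}^s$ are invariants affine in the jets of order $l+1$. So they lie in $\F_l[I_1,I_2,\dots]$.

Let $M_k\subset\g_k^*\ot\mathbb K$ be the annihilator of $\op{Im}\zeta_k$. For $k>l$ it has dimension
$H_n(k)$. The spaces $M_k$ form a graded module over the symmetric algebra $S(T)\ot\mathbb K$.

\begin{lem}\label{kos}
The module $\bigoplus_{k>l}M_k$ is generated by $M_{l+1}$, and its relations are generated by those of
degree $l+2$.
\end{lem}

\begin{proof}
We extend scalars to $\mathbb K$. For $k\ge2$ the sequence $0\to M_k\to\g_k^*\to\Delta_{k+1}^*\to0$ is exact.
Its last two terms are components of free $S(T)$-modules, whose Koszul complexes are exact in positive
degrees. By the long exact sequence, the Koszul complex of $M$ is exact at $\La^jT\ot M_{k-j}$ whenever
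$k-j-2\ge2$. The cases $j=0$, $k\ge l+2$ and $j=1$, $k\ge l+3$ are the two assertions.
\end{proof}

An invariant $\nabla_{i_1}\cdots\nabla_{i_s}I_j$ has order $k=l+1+s$ and belongs to $\mathfrak A_l$.
It is affine in the jets of order $k$, with linear part $v_{i_1}\cdots v_{i_s}\sigma_j\in M_k$, where
$\sigma_j$ is the linear part of $I_j$. Put $\mathcal B_{l+1}=\{I_j\}$. By Lemma \ref{kos} we can choose
inductively sets
$$
\mathcal B_k\subset\{\nabla_iI:\ 1\le i\le n,\ I\in\mathcal B_{k-1}\},\qquad k\ge l+2,
$$
whose linear parts form a basis of $M_k$.

\begin{lem}\label{high}
For $k>l$ the set $\mathcal B_k$ freely generates $\F_k$ over $\F_{k-1}$. The algebra $\mathfrak A_l$ is the
polynomial ring over $\F_l$ in the set $\bigcup_{k>l}\mathcal B_k$.
\end{lem}

\begin{proof}
The elements of $\mathcal B_k$ are affine coordinates on the fibers of $J^k/\Delta_{k+1}\to J^{k-1}$.
So an invariant of order $k$ is a rational function of them over $\R(J^{k-1})$. Write it as a reduced
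fraction with one coefficient equal to $1$. By uniqueness all the coefficients are invariant, so they lie
in $\F_{k-1}$.

The linear parts of $\mathcal B_k$ are defined over $\mathbb K$. So an element of $\mathfrak A_l$ of order $k$
is a polynomial in $\mathcal B_k$ whose coefficients are polynomial in the jets of orders $l+1,\dots,k-1$.
These coefficients are invariant, and we conclude by induction.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Consider conformal structures of any signature in dimension $n\ge3$.
\begin{enumerate}
\item The field $\F_k$ is purely transcendental over $\R$ for every $k$, except possibly when $k=2$ and
$n\ge6$ is even.
\item The field $\F$ has a filtered basis if and only if $n$ is odd or $n=4$. Such a basis has exactly
$H_n(k)$ elements of order $k$.
\item If $n\ge6$ is even, then $\F_3$ is not even unirational over $\F_2$. In this case $\F$ has an
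algebraically independent generating set $\mathcal B$ such that $\mathcal B\cap\F_k$ generates $\F_k$
for all $k\ge3$.
\end{enumerate}
\end{theorem}

\begin{proof}
The orders $k\le l$ are covered by Propositions \ref{good} and \ref{even}, and the orders $k>l$ by
Lemma \ref{high}.
\end{proof}

Fix free generators of $\F_l$, chosen as a filtered basis if $n$ is odd or $n=4$. Together with the sets
$\mathcal B_k$ we call them the \emph{basic invariants}. By Lemma \ref{high}, for each basic invariant $I$ of
order $\le l+1$ there is a unique formula
\begin{equation}\label{rel}
\nabla_iI=\Phi_{i,I},\qquad \Phi_{i,I}\in\F_l[\mathcal B_{l+1},\mathcal B_{l+2}] .
\end{equation}
If $I$ has order $\le l$, then $\Phi_{i,I}\in\F_l[\mathcal B_{l+1}]$.

\begin{theorem}\label{syz}
For every $n\ge3$ the basic invariants of order $\le l+1$ and the derivations $\nabla_i$ generate
$\mathfrak A_l$ and $\F$. Their iterated derivatives contain a basis as in Theorem \ref{main}, and
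$\mathfrak A_l$ is a polynomial ring over $\F_l$. All differential syzygies are consequences of the
commutation rules \eqref{comm} and of the finitely many relations \eqref{rel}, which have order at most $l+2$.
\end{theorem}

\begin{proof}
Only the last assertion remains. Let $\mathfrak B$ be the universal $\F_l$-algebra with $n$ derivations
over $\R$, generated by the $I_j$ subject to \eqref{comm} and \eqref{rel}. We must show that the surjection
$\mathfrak B\to\mathfrak A_l$ is injective.

Let $\mathfrak B_k$ be the $\F_l$-subalgebra generated by the $\nabla_{i_1}\cdots\nabla_{i_s}I_j$ with
$l+1+s\le k$. By \eqref{rel} we have $\nabla_i\F_l\subset\mathfrak B_{l+1}$, and so
$\nabla_i\mathfrak B_k\subset\mathfrak B_{k+1}$. By \eqref{comm}, an iterated derivative of order $k$ is
symmetric in $i_1,\dots,i_s$ modulo $\mathfrak B_{k-1}$.

The coefficients of an invariant section of $M_k$ in an invariant basis are invariant. So, in the bases we
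have chosen, the module of Lemma \ref{kos} and its presentation are defined over $\F_l$.
The relations \eqref{rel} for $I\in\mathcal B_{l+1}$ are linear over $\F_l$ modulo $\mathfrak B_{l+1}$, and their
linear parts span the relations of degree $l+2$ in this module.

Differentiate these relations $k-l-2$ times. Every term in which a coefficient is differentiated lies in
$\mathfrak B_{k-1}$. By Lemma \ref{kos}, each iterated derivative of order $k$ is therefore an $\F_l$-linear
combination of $\mathcal B_k$ modulo $\mathfrak B_{k-1}$. So $\mathfrak B$ is generated over $\F_l$ by the sets
$\mathcal B_k$. Their images in $\mathfrak A_l$ are algebraically independent, which proves injectivity.
\end{proof}

\section{Conclusion}

The Hilbert function of \cite{K1} counts free generators of the field of conformal invariants, and the only
obstruction occurs between the orders $2$ and $3$ in even dimensions $n\ge6$. Our construction uses
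Hilbert's Theorem 90 at several steps, so it does not give short closed formulas for the generators or for
the relations \eqref{rel}. We also do not claim that this system of relations is minimal.

One rationality question remains: is the field $\F_2$ itself rational for even $n\ge6$?
By Lemma \ref{free} and (B), it is stably isomorphic to the field of $PO(n)$-invariants of pairs of
$n\times n$ matrices, which is the center of the generic algebra with orthogonal involution.
That field is stably rational if $8\nmid n$, by Saltman \cite{S}, and retract rational if $16\nmid n$, by
Saltman and Tignol \cite{ST}. So the same holds for $\F_2$. For $16\mid n$ even retract rationality is
recorded as open in \cite{S}. Removing the exception from Theorem \ref{main}(1) in all dimensions would thus
solve the stable Noether problem for all the groups $PO(n)$.

\end{document}
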